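\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dfnn}{\stackrel{\triangle}{=}}
\newcommand{\hC}{\mathbb{C}}
\newcommand{\hE}{\mathbb{E}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hG}{\mathbb{G}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\hU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Uad}{\mathscr{U}_{ad}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
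\newcommand{\f}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pA}{{}^{p}\!A}

\title{\bf A Short Proof of the Maximum Principle for a Mean-field
Control Problem with Partial Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the Stochastic Maximum Principle of
Buckdahn, Li and Ma, for systems whose coefficients depend on the path of the
state and on the law of its filter. We first show that the volatility of the
state is the fixed point of a contraction. We then expand the associated
Lagrangian to first order. This one expansion yields both the well-posedness of
the mean-field adjoint BSDE and the maximum principle. No variational equation
and no compactness argument is used, and three of the six standing hypotheses
are dropped. We also show by an example that the pointwise form of the
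principle needs a conditional expectation given the observation, which is
missing from the original statement.
\end{abstract}

\noindent{\it 2020 AMS Mathematics subject classification:} 93E20; 60H10, 93E11.

\section{Introduction}

This paper deals with the control problem of Buckdahn, Li and Ma \cite{BLM}, in
which a signal $X$ is seen only through an observation $Y$, and the law of its
filter is fed back into the dynamics:
\begin{equation}\label{system}
\left\{\begin{aligned}
dX_t&=\Big(\int_\hR\sigma(t,X_{\cdot\wedge t},y,u_t)\,\mu_t(dy)\Big)dB_t,
 &&X_0=x;\\
dY_t&=h(t,X_t)\,dt+dW_t, &&Y_0=0.
\end{aligned}\right.
\end{equation}
Here $(B,W)$ is a Brownian motion under a probability $\hP$, the control $u$ is
adapted to $Y$, and $\mu_t$ is the $\hP$-law of $\hE^\hP[X_t|\cF^Y_t]$. A change
of control thus moves the state, the filter and the probability all at once. The
main result of \cite{BLM}, Theorem 7.3, is a Pontryagin principle for this
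system, whose adjoint equation is a path-dependent mean-field backward SDE
(BSDE). All numbers quoted from \cite{BLM} refer to its arXiv version of
February 2017.

The proof in \cite{BLM} has four stages. The system is solved by compactness in
Wasserstein space and a Schauder theorem. Uniqueness and stability are obtained
under decay conditions on $\sigma$ and $h$. A coupled pair of variational
equations is then solved, and the difference quotients of the state and of the
Girsanov density are shown to converge to its solution. Finally, the adjoint
equation is solved by a separate a priori estimate. Among later works, Li, Liang
and Mi \cite{LLM} prove a principle of Peng's type for a related model, and
\cite{NY,XY} treat other partially observed McKean-Vlasov problems. Uncontrolled
equations involving the whole conditional law are solved in \cite{BLM2} by
contraction and localization. We know of no other proof of the theorem of
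\cite{BLM}, and variational equations remain the usual route in this area (see,
e.g., \cite{LLM,XY}).

Our proof takes the volatility $a$ of $X$ as the unknown. The system then reads
$a=F(a,u)$, and $F(\cdot,u)$ is a contraction. Consider the {\it Lagrangian}
$\Lambda_\rho=\mbox{cost}+\langle\rho,F\rangle$ for an arbitrary multiplier
$\rho$. A one-line identity for the difference of two filters shows that its
gradient in $a$, denoted by $\sT\rho$, is given by a decoupled classical BSDE.
The adjoint equation of \cite{BLM} is exactly $q=\sT q$, and two conclusions
follow at once. First, $\sT$ is a contraction because $F(\cdot,u)$ is one, so
the adjoint equation is well-posed. Second, for $\rho=q$ the increment of $a$
cancels from the increment of the cost, so the state never has to be
differentiated with respect to the control.

The general ideas behind this scheme are known. Adjoint processes are identified
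with Lagrange multipliers by Backhoff and Silva \cite{BS}. Differentiating a cost
without differentiating the state is a device of shape optimization (see Ito,
Kunisch and Peichl \cite{IKP}). That the adjoint of a contractive iteration is
contractive is the basis of Christianson's work \cite{Chr} on automatic
differentiation. Our weighted norms are Bielecki's \cite{Bie}, and we compare
likelihoods through their logarithms, as is done for instance in \cite{DLY}. The
reference probability formulation and the form of the adjoint equation,
including its dual predictable projection, are taken from \cite{BLM}, but no
result of that paper is used. Our contribution is the way these ideas are
combined.

One point of the original statement has to be corrected. The principle in
integral form, \cite[(7.28)]{BLM}, is proved below as it stands. The pointwise
form \cite[(7.27)]{BLM} asserts that an optimal control minimizes the Hamiltonian
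itself. For controls adapted to $Y$ this is false in general (Example
\ref{counter}): as usual under partial observation (cf.\ \cite{Bens}), it is the
conditional expectation of the Hamiltonian given $\cF^Y_t$ that is minimized. We
prove this corrected form. We also obtain the unconditioned form whenever the
derivative of the Hamiltonian in the control is known to the controller, in
particular under full information.

In Section 2 we set up the problem, and in Section 3 we solve the state
equation. Section 4 contains the expansion of the Lagrangian, from which we
deduce in Section 5 the solvability of the adjoint equation and the maximum
principle.

\section{Preliminaries}

Fix $T>0$. Let $(B,Y)$ be the coordinate process on
$\Omega\dfnn\hC_0([0,T];\hR^2)$, let $\hQ^0$ be the Wiener measure, and let $\hF$
and $\hF^Y$ be the augmented filtrations of $(B,Y)$ and of $Y$. We write $\hE$ and
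$\|\cdot\|_r$ for the expectation and the $L^r$-norm under $\hQ^0$, and
$\hE^Y_t\dfnn\hE[\,\cdot\,|\cF^Y_t]$. The space $\hC_T\dfnn\hC([0,T])$ carries the
supremum norm, and $\f^*_t\dfnn\sup_{s\le t}|\f_s|$. On the space $\hH$ of
$\hF$-progressive processes in $L^2(dt\times d\hQ^0)$ we put
\[
\langle\rho,k\rangle\dfnn\hE\int_0^T\rho_tk_t\,dt,\qquad
|k|_\beta^2\dfnn\hE\int_0^Te^{\beta t}k_t^2\,dt,\quad\beta\in\hR.
\]
The norms $|\cdot|_\beta$ are all equivalent, and $|\cdot|_\beta$ is dual to
$|\cdot|_{-\beta}$ for $\langle\cdot,\cdot\rangle$.

As in \cite{BLM}, all processes are scalar and the control set $\hU\subseteq\hR$
is convex. The information of the controller is $\hG=\{\cG_t\}$, where either
$\hG=\hF^Y$, which is the case of \cite{BLM}, or $\hG=\hF$. The set $\Uad$ of
{\it admissible controls} consists of the $\hU$-valued, $\hG$-progressive
processes $u$ with $\hE\int_0^T|u_t|^rdt<\infty$ for all $r\ge1$. A measure in
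place of the variable $y$ means integration, as in
$\sigma(t,\f,\mu,z)\dfnn\int\sigma(t,\f,y,z)\mu(dy)$. The problem, in the form
given in \cite[Section 5]{BLM}, is to minimize over $\Uad$ the cost
\begin{equation}\label{cost}
J(u)\dfnn\hE\Big[\Phi(X^u_T,\mu^u_T)+\int_0^Tf(t,X^u,\mu^u_t,u_t)\,dt\Big],
\end{equation}
subject to
\begin{equation}\label{state}
\left\{\begin{aligned}
dX^u_t&=\sigma(t,X^u,\mu^u_t,u_t)\,dB_t, &&X^u_0=x;\\
dL^u_t&=h(t,X^u_t)L^u_t\,dY_t, &&L^u_0=1;\\
\mu^u_t&=\hP^u\circ\big(\hE^{\hP^u}[X^u_t|\cF^Y_t]\big)^{-1},
 &&d\hP^u=L^u_T\,d\hQ^0.
\end{aligned}\right.
\end{equation}
By Girsanov's theorem, a solution of (\ref{state}) solves (\ref{system}) under
$\hP^u$. The following assumption is in force throughout.

\begin{assum}\label{standing}
{\rm(i)} The functions $\sigma,f:[0,T]\times\hC_T\times\hR\times\hU\to\hR$,
$h:[0,T]\times\hR\to\hR$ and $\Phi:\hR^2\to\hR$ are bounded and Borel measurable,
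and $(\sigma,f)(t,\f,y,z)$ depends on $\f$ only through $\f_{\cdot\wedge t}$.

{\rm(ii)} They are jointly Fr\'echet differentiable in the variables other than
$t$, and their derivatives are bounded, uniformly in all variables.
\end{assum}

\begin{rem}
This follows from parts (i)--(iii) of \cite[Assumption 2.4]{BLM}. Indeed, those
give bounded partial derivatives, of which the ones in $y$ and $z$ are continuous
in $(\f,y,z)$; changing first $\f$ and then $(y,z)$ gives joint
differentiability. We do not need parts (iv)--(vi), which require
$y\pa_y\sigma$, $x\pa_xh$, $xh$ and $x^2\pa_xh$ to be bounded.
\end{rem}

The coefficients are in particular Lipschitz, uniformly in $t$. Their derivatives
are measurable, as limits of difference quotients. We regard $D_\f\sigma$ and
$D_\f f$ as signed measures on $[0,T]$, of uniformly bounded total variation.

Besides the basic tools of It\^o calculus, we shall use two classical facts.

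\smallskip
\noindent{\bf(F1)} (\cite{PP}, \cite[Theorem 4.2]{BDHPS}.) Let $c$ and $\psi$ be
progressive, with $c$ bounded, and let $\Theta$ be $\cF_T$-measurable. If $\Theta$
and $\int_0^T\psi_t^2dt$ have moments of all orders, then the linear BSDE
\[
dQ_t=-(\psi_t+c_t\wt M_t)\,dt+M_t\,dB_t+\wt M_t\,dY_t,\qquad Q_T=\Theta,
\]
has a unique adapted solution with $Q^*_T\in L^2$ and $M,\wt M\in\hH$. Moreover,
$Q^*_T$ and $\int_0^T(M_t^2+\wt M_t^2)dt$ have moments of all orders.

\smallskip
\noindent{\bf(F2)} (\cite[Chapter VI]{DM}.) Let $A$ be a c\`adl\`ag process, not
necessarily adapted, that starts at $0$ and has total variation in $L^2$. Its
dual predictable projection $\pA$ is a predictable c\`adl\`ag process with the
same two properties, and $\hE\int_0^TK_t\,dA_t=\hE\int_0^TK_t\,d\,\pA_t$ for every
continuous adapted $K$ with $K^*_T\in L^2$.

\section{Well-posedness of the Controlled Dynamics}

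Let $\sA\dfnn\{a\in\hH:|a|\le\sup|\sigma|+1\}$, a closed subset of $\hH$. (The
extra $1$ leaves room for perturbations in Section 5.) To each $a\in\sA$ we attach
\[
X_t\dfnn x+\int_0^ta_s\,dB_s,\quad
L_t\dfnn e^{\int_0^th(s,X_s)dY_s-\frac12\int_0^th(s,X_s)^2ds},\quad
U_t\dfnn\frac{\hE^Y_t[L_tX_t]}{\hE^Y_t[L_t]},
\]
and the law $\mu_t$ of $U_t$ under $L_T\,d\hQ^0$. By Bayes' formula, $U_t$ is the
conditional expectation of $X_t$ given $\cF^Y_t$ under this probability. Since
$LX$ and $L$ are martingales, the numerator and the denominator of $U$ are
martingales of the Brownian filtration $\hF^Y$, and we may take $U$ continuous.

As $a$ and $h$ are bounded, and $1/\hE^Y_t[L_t]\le\hE^Y_t[1/L_t]$ by Jensen's
inequality, we have for all $r\ge1$
\begin{equation}\label{moments}
\|X^*_T\|_r+\|L^*_T\|_r+\|1/\hE^Y_t[L_t]\|_r+\|U_t\|_r\le C.
\end{equation}
Here and below, constants may depend on the exponents, but not on $t$, $a$ or $u$.
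Objects attached to a second process $a'\in\sA$ carry a prime, and
$\D X\dfnn X'-X$, and so on. The next lemma is all that we need from filtering.

\begin{lem}\label{filter}
For $a,a'\in\sA$ and $t\in[0,T]$,
\begin{equation}\label{identity}
\hE^Y_t[L'_t]\,\D U_t=\hE^Y_t\big[L'_t\,\D X_t+(X_t-U_t)\,\D L_t\big].
\end{equation}
Moreover, for $m\ge2$ and $1\le r<m$,
\begin{equation}\label{LU}
\|\D L_t\|_r+\|\D U_t\|_r\le C\|(\D X)^*_t\|_m.
\end{equation}
\end{lem}

\begin{proof}
Both sides of (\ref{identity}) equal $\hE^Y_t[L'_t(X'_t-U_t)]$, because
$\hE^Y_t[L_t(X_t-U_t)]=0$.

Since $h$ and $h^2$ are Lipschitz, the Burkholder-Davis-Gundy (BDG) inequality
gives $\|\D\log L_t\|_m\le C\|(\D X)^*_t\|_m$. As
$|\D L_t|\le(L_t+L'_t)|\D\log L_t|$, the bound for $\D L_t$ follows from H\"older's
inequality and (\ref{moments}). Using this bound in (\ref{identity}), with an
exponent strictly between $r$ and $m$, we obtain the bound for $\D U_t$ in the
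same way.
\end{proof}

We write integrals against $\mu_t$ with the help of a copy
$(\hat\Omega,\hat\hQ^0)$ of $(\Omega,\hQ^0)$. A hat marks random variables on the
copy, and $\hat\hE$ integrates over $\hat\Omega$ only. For
$(a,u)\in\sA\times\Uad$, and $\phi$ equal to $\sigma$, $f$ or one of their
derivatives, set
\[
\phi_t\dfnn\phi(t,X,\hat U_t,u_t),\qquad
\ol\phi_t\dfnn\hat\hE[\hat L_t\phi_t]=\phi(t,X,\mu_t,u_t).
\]
The same notation applies at $t=T$ to $\Phi_T\dfnn\Phi(X_T,\hat U_T)$ and its
derivatives. For two pairs $(a,u)$ and $(a',u')$ we then have
\begin{equation}\label{split}
\D\ol\phi_t=\hat\hE\big[\phi_t\,\D\hat L_t+\hat L'_t\,\D\phi_t\big].
\end{equation}
Define $F:\sA\times\Uad\to\sA$ by $F(a,u)\dfnn\ol\sigma$. Solving (\ref{state}) is
the same as solving $a=F(a,u)$.

\begin{prop}\label{wellposed}
There is $\beta>0$ such that, for all $a,a'\in\sA$ and $u\in\Uad$,
\begin{equation}\label{contraction}
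|F(a',u)-F(a,u)|_{-\beta}\le\tfrac12|a'-a|_{-\beta}.
\end{equation}
Hence $F(\cdot,u)$ has a unique fixed point $a^u$, and {\rm(\ref{state})} has a
unique solution. Furthermore, for $u,u'\in\Uad$ and $r\ge2$,
\begin{equation}\label{stability}
\hE\int_0^T|a^{u'}_t-a^u_t|^rdt\le C\,\hE\int_0^T|u'_t-u_t|^rdt.
\end{equation}
\end{prop}

\begin{proof}
Since $\sigma$ is bounded and Lipschitz, and $\hat\hE[\hat L'_t]=1$, formula
(\ref{split}) gives
\[
|\D\ol\sigma_t|\le C\big((\D X)^*_t+|\D u_t|+\|\D L_t\|_1
+\|L'_t\|_3\|\D U_t\|_{3/2}\big).
\]
The last two terms are at most $C\|(\D X)^*_t\|_2$, by (\ref{moments}) and
(\ref{LU}). Thus, by the BDG inequality, for $r\ge2$,
\[
\hE|F(a',u')_t-F(a,u)_t|^r\le C_r\Big(\int_0^t\hE|\D a_s|^rds+\hE|\D u_t|^r\Big).
\]
For $r=2$ and $u'=u$, multiply by $e^{-\beta t}$ with $\beta=4C_2$ and integrate to
get (\ref{contraction}). For $a=a^u$ and $a'=a^{u'}$, the left side is
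$\hE|\D a_t|^r$, and Gronwall's lemma gives (\ref{stability}).
\end{proof}

\section{Variation of the Lagrangian}

For a multiplier $\rho\in\hH$ we define the {\it Lagrangian} on $\sA\times\Uad$ by
\[
\Lambda_\rho(a,u)\dfnn\hE\Big[\ol\Phi_T+\int_0^T\ol f_t\,dt\Big]
+\langle\rho,F(a,u)\rangle.
\]
In this section $\rho$ and $(a,u)$ are fixed. To describe the gradient of
$\Lambda_\rho$ at $(a,u)$, we introduce the deterministic functions
\[
g(y)\dfnn\hE[\Phi(X_T,y)],\qquad
\gamma_t(y)\dfnn\hE\big[\rho_t\,\sigma(t,X,y,u_t)+f(t,X,y,u_t)\big],
\]
and the data
\begin{align*}
\Theta&\dfnn g(U_T)+\pa_yg(U_T)(X_T-U_T),&
\xi&\dfnn\ol{\pa_x\Phi}_T+L_T\,\pa_yg(U_T),\\
\psi_t&\dfnn\gamma_t(U_t)+\pa_y\gamma_t(U_t)(X_t-U_t),&
A_t&\dfnn\int_0^T\big(\rho_s\ol{D_\f\sigma}_s+\ol{D_\f f}_s\big)\big((0,t]\big)\,ds.
\end{align*}
Consider the BSDE
\begin{equation}\label{BSDE}
\left\{\begin{aligned}
dp_t&=-L_t\big\{\pa_y\gamma_t(U_t)+\wt M_t\,\pa_xh(t,X_t)\big\}dt-d\,\pA_t
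+q_t\,dB_t+\wt q_t\,dY_t,\\
dQ_t&=-\big\{\psi_t+\wt M_t\,h(t,X_t)\big\}dt+M_t\,dB_t+\wt M_t\,dY_t,\\
p_T&=\xi,\qquad Q_T=\Theta.
\end{aligned}\right.
\end{equation}
A solution consists of adapted c\`adl\`ag processes $p,Q$ with
$p^*_T,Q^*_T\in L^2$, and of $q,\wt q,M,\wt M\in\hH$.

Since $\rho$ is given, (\ref{BSDE}) can be solved one line at a time. We have
$|\gamma_t|+|\pa_y\gamma_t|\le C(1+\hE|\rho_t|)$, and this bound is a deterministic
function in $L^2(0,T)$. By (\ref{moments}) and Minkowski's inequality, $\Theta$ and
$\int_0^T\psi_t^2dt$ therefore have moments of all orders, and (F1) determines
$(Q,M,\wt M)$. Next, the total variation of $A$ is at most
$C\int_0^T(1+|\rho_s|)ds\in L^2$. By (\ref{moments}), (F1) and (F2), the adapted
process
\[
V_t\dfnn\int_0^tL_s\big\{\pa_y\gamma_s(U_s)+\wt M_s\,\pa_xh(s,X_s)\big\}ds+\pA_t
\]
also has total variation in $L^2$. The first line of (\ref{BSDE}) says that $p+V$
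is the martingale with terminal value $\xi+V_T\in L^2$, and that
\begin{equation}\label{representation}
\xi+V_T=p_0+\int_0^Tq_t\,dB_t+\int_0^T\wt q_t\,dY_t.
\end{equation}
By martingale representation, (\ref{BSDE}) thus has exactly one solution. We
define $\sT:\hH\to\hH$ by $\sT\rho\dfnn q$.

\begin{prop}\label{expansion}
Let $(a^\e,u^\e)\in\sA\times\Uad$, for small $\e>0$, be such that $\D a=a^\e-a$ and
$\D u=u^\e-u$ are $O(\e)$ in $L^r(dt\times d\hQ^0)$ for every $r\ge1$. Then, as
$\e\downarrow0$,
\begin{equation}\label{gradient}
\Lambda_\rho(a^\e,u^\e)-\Lambda_\rho(a,u)
=\langle\sT\rho,\D a\rangle
+\big\langle\rho\,\ol{\pa_z\sigma}+\ol{\pa_zf},\D u\big\rangle+o(\e).
\end{equation}
\end{prop}

\begin{proof}
For random quantities, $O(\e)$ and $o(\e)$ are meant in
$L^r(dt\times d\hQ^0\times d\hat\hQ^0)$ for every finite $r$. Both relations are
preserved by $\hat\hE$, and by multiplication with factors that are bounded in
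every $L^r$. By the BDG inequality and (\ref{LU}), the quantities $(\D X)^*_T$,
$\D L$, $\D U$, $\D L_T$ and $\D U_T$ are $O(\e)$.

\medskip
{\it Step 1 (Taylor's formula).} For $\phi=\sigma,f$ write
\[
\D\phi_t=D_\f\phi_t(\D X)+\pa_y\phi_t\,\D\hat U_t+\pa_z\phi_t\,\D u_t
+\eta^\e_t\,\delta^\e_t,
\]
where $\delta^\e_t\dfnn(\D X)^*_T+|\D\hat U_t|+|\D u_t|=O(\e)$, and $\eta^\e_t=0$ if
$\delta^\e_t=0$. The factor $\eta^\e$ is uniformly bounded because $\phi$ is
Lipschitz. Every sequence $\e_n\downarrow0$ has a subsequence along which
$\delta^\e\to0$ a.e., and then $\eta^\e\to0$ a.e.\ by differentiability. Hence
$\eta^\e\to0$ in every $L^r$, and $\eta^\e\delta^\e=o(\e)$. The same argument
applies to $\Phi$ at $t=T$, with $D_\f\Phi_T(\D X)=\pa_x\Phi_T\,\D X_T$ and
$\pa_z\Phi=0$. Applied to $h$, it gives
\begin{equation}\label{h}
L^\e_t\big(h(t,X^\e_t)-h(t,X_t)\big)=L_t\,\pa_xh(t,X_t)\,\D X_t+o(\e).
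\end{equation}

{\it Step 2 (Elimination of $\D U$).} For fixed $(t,\omega)$, $\pa_y\phi_t$ is a
bounded function of $\hat U_t$, hence is $\hat\cF^Y_t$-measurable. Multiplying the
copy of (\ref{identity}) by it and taking expectations, we get
\[
\hat\hE\big[\hat L^\e_t\,\pa_y\phi_t\,\D\hat U_t\big]
=\hat\hE\big[\pa_y\phi_t\big(\hat L^\e_t\,\D\hat X_t
+(\hat X_t-\hat U_t)\,\D\hat L_t\big)\big].
\]
Insert Step 1 and this identity in (\ref{split}), and then replace $\hat L^\e$ by
$\hat L$, at a cost of $O(\e^2)$. For $\phi=\sigma,f,\Phi$ we find
\begin{align*}
\D\ol\phi_t={}&\ol{D_\f\phi}_t(\D X)+\ol{\pa_z\phi}_t\,\D u_t\\
&+\hat\hE\Big[\hat L_t\,\pa_y\phi_t\,\D\hat X_t
+\big(\phi_t+\pa_y\phi_t\,(\hat X_t-\hat U_t)\big)\D\hat L_t\Big]+o(\e).
\end{align*}
We substitute these three expansions in $\Lambda_\rho$; since $\rho\in\hH$, the
remainders contribute $o(\e)$. In the terms under $\hat\hE$ we integrate over
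$\Omega$ first, which produces $g$ and $\gamma$, and then drop the hats. Using
$\D X_0=0$ for the terms with $D_\f$, we obtain
\begin{equation}\label{sum}
\begin{aligned}
\D\Lambda_\rho={}&\hE\Big[\xi\,\D X_T+\int_0^TL_t\,\pa_y\gamma_t(U_t)\,\D X_t\,dt
+\int_0^T\D X_t\,dA_t\Big]\\
&+\hE\Big[\Theta\,\D L_T+\int_0^T\psi_t\,\D L_t\,dt\Big]
+\big\langle\rho\,\ol{\pa_z\sigma}+\ol{\pa_zf},\D u\big\rangle+o(\e).
\end{aligned}
\end{equation}

{\it Step 3 (Elimination of $\D L$ and $\D X$).} Apply It\^o's formula to $Q\,\D L$.
The stochastic integrals are martingales by (F1) and (\ref{moments}), so
\[
\hE\Big[\Theta\,\D L_T+\int_0^T\psi_t\,\D L_t\,dt\Big]
=\hE\int_0^T\wt M_tL^\e_t\big(h(t,X^\e_t)-h(t,X_t)\big)dt.
\]
By (\ref{h}) and (F2), the sum of the two expectations in (\ref{sum}) is therefore,
up to $o(\e)$,
\[
\hE\Big[\xi\,\D X_T+\int_0^T\D X_t\,dV_t\Big]
=\hE\big[(\xi+V_T)\,\D X_T\big]=\langle\sT\rho,\D a\rangle.
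\]
The first equality is an integration by parts, in which
$\int V_{t-}\D a_t\,dB_t$ is a martingale because $V^*_T\in L^2$ and $\D a$ is
bounded. The second follows from (\ref{representation}) and It\^o's isometry.
\end{proof}

\section{Stochastic Maximum Principle}

Let $u\in\Uad$, and take $a=a^u$ in Section 4, so that $(X,L,\mu)$ is the solution
of (\ref{state}). The {\it adjoint equation} is the BSDE (\ref{BSDE}) in which
$\rho$ is replaced by the unknown $q$, in the definitions of $\gamma$, $\psi$ and $A$.

\begin{rem}
This is equation (7.18) of \cite{BLM}, with the terminal values (7.3) there. Our
$A$ is their $A^\sigma+A^f$ without its mass at $0$, which plays no role in the
equation. The term $\wt M_th(t,X_t)$ is misprinted with the opposite sign in (7.18);
our sign is the one given by their formulas (7.4), (7.13) and (7.15).
\end{rem}

\begin{thm}\label{adjoint}
For every $u\in\Uad$ the adjoint equation has a unique solution.
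\end{thm}

\begin{proof}
Its solutions correspond one-to-one to the fixed points of $\sT$. Let
$\rho,\rho'\in\hH$, and let $k\in\hH$ be bounded. Since $|a|\le\sup|\sigma|$, we have
$a+\e k\in\sA$ for small $\e$. Apply Proposition \ref{expansion} to $(a+\e k,u)$ with
each of the two multipliers, and subtract. By (\ref{contraction}),
\[
\langle\sT\rho-\sT\rho',k\rangle
=\lim_{\e\downarrow0}\frac1\e\big\langle\rho-\rho',F(a+\e k,u)-F(a,u)\big\rangle
\le\tfrac12|\rho-\rho'|_\beta\,|k|_{-\beta}.
\]
Bounded processes are dense in $\hH$, so
$|\sT\rho-\sT\rho'|_\beta\le\frac12|\rho-\rho'|_\beta$, and $\sT$ has a unique fixed
point.
\end{proof}

With $q$ taken from this solution, the {\it Hamiltonian} along $u$ is
\[
\sH_t(z)\dfnn q_t\,\sigma(t,X^u,\mu^u_t,z)+f(t,X^u,\mu^u_t,z),\qquad z\in\hU.
\]
When $\hG=\hF^Y$, the conditional expectations below are computed by integrating
out the path of $B$. This gives $\hG$-progressive versions, for all $z$ at once. We
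can now prove the main theorem.

\begin{thm}[Stochastic Maximum Principle]\label{SMP}
Let Assumption \ref{standing} hold, and let $u\in\Uad$ be optimal. Then
\begin{equation}\label{integral}
\hE\int_0^T\pa_z\sH_t(u_t)(v_t-u_t)\,dt\ge0,\qquad v\in\Uad.
\end{equation}
If, in addition, $\sH_t$ is convex on $\hU$, $dt\times d\hQ^0$-a.e., then
\begin{equation}\label{conditional}
\hE[\sH_t(u_t)|\cG_t]=\inf_{z\in\hU}\hE[\sH_t(z)|\cG_t],
\qquad dt\times d\hQ^0\mbox{-a.e.}
\end{equation}
If, moreover, $\pa_z\sH_t(u_t)$ is $\cG_t$-measurable for a.e.\ $t$, as is always the
case for $\hG=\hF$, then
\begin{equation}\label{pointwise}
\sH_t(u_t)=\inf_{z\in\hU}\sH_t(z),\qquad dt\times d\hQ^0\mbox{-a.e.}
\end{equation}
\end{thm}

\begin{proof}
Let $u^\e\dfnn u+\e(v-u)\in\Uad$ and $a^\e\dfnn a^{u^\e}$, for $0<\e<1$. Since $a$ and
$a^\e$ are fixed points,
\[
\Lambda_q(a^\e,u^\e)-\Lambda_q(a,u)=J(u^\e)-J(u)+\langle q,\D a\rangle.
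\]
By (\ref{stability}), Proposition \ref{expansion} applies. As $\sT q=q$, the terms in
$\D a$ cancel, and we are left with
\[
J(u^\e)-J(u)=\e\,\hE\int_0^T\pa_z\sH_t(u_t)(v_t-u_t)\,dt+o(\e).
\]
The left side is nonnegative, which proves (\ref{integral}).

Put $G_t\dfnn\hE[\pa_z\sH_t(u_t)|\cG_t]$. Given $z\in\hU$, let $v=z$ on the
$\hG$-progressive set $\{G_t(z-u_t)<0\}$, and $v=u$ elsewhere. This control is
admissible, so (\ref{integral}) shows that the set is null. Letting $z$ run through
a countable dense subset of $\hU$, we find that, a.e., $G_t(z-u_t)\ge0$ for all
$z\in\hU$. On the other hand, convexity gives, a.e.,
\[
\sH_t(z)-\sH_t(u_t)\ge\pa_z\sH_t(u_t)(z-u_t),\qquad z\in\hU.
\]
The conditional expectation of the right side is $G_t(z-u_t)\ge0$. Since $u_t$ is
$\cG_t$-measurable and $\hU$-valued, (\ref{conditional}) follows. Under the last
hypothesis the right side itself equals $G_t(z-u_t)$, and (\ref{pointwise}) follows.
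\end{proof}

We close by showing that, for $\hG=\hF^Y$, the conditioning in (\ref{conditional})
cannot be omitted under the hypotheses of \cite[Theorem 7.3]{BLM}.

\begin{eg}\label{counter}
Let $\hG=\hF^Y$, $x=0$, $\hU=[-1,1]$, $\sigma\equiv1$, $h\equiv0$, $\Phi\equiv0$, and
$f(t,\f,y,z)=(z-\sin\f_t)^2$. Assumptions 2.4 and 3.1 of \cite{BLM} hold, with the
dominating measure $\ell(t,\cdot)$ equal to four times the Dirac mass at $t$. For
every control, $X^u=B$, which is independent of $u$. As $\hE[\sin B_t]=0$,
\[
J(u)=\hE\int_0^T\big(u_t^2+\sin^2B_t\big)dt,
\]
and $u\equiv0$ is optimal. The Hamiltonian $\sH_t(z)=q_t+(z-\sin B_t)^2$ is convex.
However, whatever $q$ is, $\sH_t(0)-\inf_{z\in\hU}\sH_t(z)=\sin^2B_t>0$ a.e., so
(\ref{pointwise}) fails. The step of \cite{BLM} that breaks down is the passage from
(7.28) to (7.29), which would require test controls that depend on $B$.
\end{eg}

\end{document}
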